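\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[scale=0.75]{geometry}
\def\IC{{\mathbb C}}\def\IP{{\mathbb P}}\def\IZ{{\mathbb Z}}
\def\IR{{\mathbb R}}\def\IF{{\mathbb F}}
\def\co{{\mathcal O}}\def\tX{{\tilde X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On free quotients of Schoen threefolds, via minimal rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bouchard--Donagi classification of free,
fiber-preserving quotients of smooth Schoen threefolds. We contract the two
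rational elliptic surfaces equivariantly, and read off the groups, the
families and the Hodge numbers from the minimal models. The proof also
corrects the original table: one of its rows is empty, and each row with
group $\IZ_3\times\IZ_3$ consists of two topologically distinct families.
There are $23$ components in all.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of a theorem of Bouchard and Donagi
\cite[theorem 7.1]{BD}, which classifies the Calabi--Yau threefolds obtained
by dividing a smooth fiber product of two rational elliptic surfaces by a
free, fiber-preserving action of a finite group. Our result is theorem
\ref{t:main}. It covers every entry of their table, including the strata. The
table is not quite correct as printed, so what we prove is a corrected
version; remark \ref{r:corr} lists the differences.

\subsection{Motivation and earlier work}

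These quotients are used in heterotic string compactifications, where a
fundamental group is needed for Wilson lines. The proof in \cite{BD} splits
each automorphism into a linear part and a translation. It tabulates $34$
kinds of linear part, and then finds the admissible translations by case by
case computations in Mordell--Weil lattices. Karayayla \cite{Ka} completed it
by excluding non-cyclic actions on the base, using his classification of
automorphism groups of rational elliptic surfaces. Donagi and Wendland
\cite[section 3.3]{DW} showed that the order of the action on the base is a
deformation invariant. We know of no other proof, and we use none of these
results.

Our tool is the equivariant minimal model. Most of the minimal surfaces that
appear are known from the work of Miyanishi and Zhang on Gorenstein log del
Pezzo surfaces \cite{MZ}, \cite[theorem 4]{Zh}; see also \cite{Gao}. We derive
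them directly. The idea of obtaining them by contracting torsion sections is
in \cite[section 2]{Zh}. Free actions on anticanonical divisors in products of
del Pezzo surfaces are studied in \cite{BF}.

\subsection{Geometric setup}

We work over $\IC$. Rational elliptic surfaces are relatively minimal and have
a section. The fiber product $\tX=B\times_{\IP^1}B'$ of two of them is smooth
exactly when no point of $\IP^1$ carries a singular fiber of both. In that
case $\tX$ is a simply connected Calabi--Yau threefold of Euler number $0$
\cite{Sch}, and
\begin{equation}\label{e:pic}
H^2(\tX,\IZ)=\Pic\tX=(\Pic B\oplus\Pic B')/\IZ(f,-f'),
\end{equation}
where $f,f'$ are the fiber classes. (The pullbacks generate because the generic
fibers, having different places of bad reduction, are not isogenous, and every
fiber component comes from $B$ or $B'$.) We write $F$ for the common image of
$f$ and $f'$.

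Throughout, $G$ is a non-trivial finite group, not assumed abelian. As in
\cite{BD}, an action on $\tX$ is \emph{fiber-preserving} if it comes from
actions on $B$ and $B'$ which agree on $\IP^1$. The moduli space in question
consists of the quotients $X=\tX/G$ by free actions of this kind, with the
topology given by smooth proper families.

\subsection{Outline}

Section \ref{s:prelim} recalls some classical facts. In section \ref{s:auto}
we show that freeness forces $G$ to act on $B$ with determinant $1$ at all
fixed points, and on the base through a character $\chi$. The first condition
survives contraction, and in section \ref{s:min} it leaves eight groups, each
with essentially one minimal model. In section \ref{s:fam} we blow up again.
The last orbit blown up can be moved so as to produce any $\chi$, and the
possible choices form an irreducible variety. The components and their Hodge
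numbers follow in section \ref{s:main}. Section \ref{s:list} serves only to
identify the strata inside the components.

\section{Preliminaries}\label{s:prelim}

\subsection{Rational elliptic surfaces}

The fibers of $\beta:B\to\IP^1$ are the members of $|-K_B|$, and the
$(-1)$-curves are the sections. If $s\in H^0(-K_B)$ defines the fiber $D$, then
$1/s$ is a $2$-form whose residue generates $H^0(\omega_D)$. Each of
$\IZ_3\times\IZ_3$, $\IZ_4\times\IZ_2$, $\IZ_6$, $\IZ_5$ is the Mordell--Weil
group $MW(B)$ of some $B$ \cite{Be,MP}.

\subsection{Finite groups acting on rational surfaces}

Let $G$ act on a smooth projective rational surface $Y$, and put
$r(Y)=\rk\Pic(Y)^G$. By the holomorphic Lefschetz formula, every element has a
fixed point, and an involution with isolated fixed points has four. Averaging
the topological Lefschetz formula gives
\begin{equation}\label{e:lef}
\sum_{g\in G}e(Y^g)=|G|\,(2+r(Y)).
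\end{equation}

The surface is \emph{minimal} if no orbit of $(-1)$-curves consists of disjoint
curves. A minimal $Y$ is either an equivariant conic bundle or a del Pezzo
surface with $r(Y)=1$ (Manin, Iskovskikh; see \cite[section 3]{DI}). The del
Pezzo surfaces $dP_5$ and $dP_6$ of degrees $5$ and $6$ are unique. The first
has automorphism group $S_5$. That of the second is the semidirect product of
$(\IC^*)^2$ with the symmetry group of its hexagon of lines
\cite[section 6]{DI}.

\section{Automorphisms of rational elliptic surfaces}\label{s:auto}

\begin{lemma}\label{l:res}
If $g\in\Aut(B)$ preserves the fiber $D=\{s=0\}$ and fixes none of its points,
then $gs=s$.
\end{lemma}

\begin{proof}
The Lefschetz number of $g|_D$ is zero, so $g$ has positive trace on $H^1(D)$.
Hence $D$ is either a smooth curve, which $g$ translates, or a cycle of rational
curves, whose orientation $g$ preserves. In both cases $g$ fixes the residue
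of $1/s$.
\end{proof}

\begin{definition}
An action of $G$ on a smooth surface is \emph{unimodular} if it is faithful and
$\det dg_p=1$ whenever $gp=p$. For a character $\chi:G\to\IC^*$, a
\emph{$\chi$-surface} is a rational elliptic surface $B$ with a unimodular
action and a basis $s_0,s_1$ of $H^0(-K_B)$ such that $gs_0=s_0$ and
$gs_1=\chi(g)s_1$. We put
\[
D=\{s_0=0\},\qquad G_0=\ker\chi,\qquad m=|G/G_0|.
\]
\end{definition}

Thus $G_0$ is the kernel of the action on $\IP^1$. In a unimodular action,
$dg_p$ has no eigenvalue $1$ for $g\ne1$, so fixed points are isolated.

\begin{proposition}\label{p:red}
The free, fiber-preserving actions on smooth fiber products are exactly the
diagonal actions on the smooth threefolds
\begin{equation}\label{e:X}
\tX=\{s_0s_0'+s_1s_1'=0\}\subset B\times B',
\end{equation}
where $B$ is a $\chi$-surface and $B'$ a $\chi^{-1}$-surface for some $\chi$.
\end{proposition}

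\begin{proof}
Suppose the action is free. For $g\neq1$ let $\Sigma_g,\Sigma'_g\subset\IP^1$
be the images of its fixed loci on $B,B'$. These sets are non-empty and
disjoint, so $G$ acts faithfully on both surfaces. Choose $a\in\Sigma'_g$, and
let $s\in V=H^0(-K_B)$ define the fiber over $a$. By lemma \ref{l:res},
$gs=s$. Since $s$ vanishes at no fixed point of $g$, the action on $B$ is
unimodular.

Every element thus has an eigenvalue $1$ on $V$. So the kernel of
$\chi=\det V$ acts trivially on $V$, the image of $G$ in $GL(V)$ is cyclic, and
$V=1\oplus\chi$. Likewise $V'=1\oplus\chi'$. If $G$ acts trivially on $\IP^1$,
both characters are trivial, and a choice of bases gives \eqref{e:X}.
Otherwise take $g$ acting non-trivially on $\IP^1$. Then $s_0$ vanishes over
$\Sigma_g'$ and $s_0'$ over $\Sigma_g$, which are its two fixed points. Hence
$s_0/s_1=-s_1'/s_0'$ after rescaling, which gives \eqref{e:X} and
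$\chi'=\chi^{-1}$.

Conversely, let \eqref{e:X} be smooth, and let $g\ne1$ fix
$(p,p')\in B\times B'$. If $\chi(g)\neq1$, unimodularity gives
$s_1(p)=s_1'(p')=0$, so $s_0s_0'\neq0$ there and $(p,p')\notin\tX$. If
$\chi(g)=1$, the covectors $d\beta_p$ and $d\beta'_{p'}$ are invariant, hence
zero. Then $p$ and $p'$ both lie on singular fibers, and again
$(p,p')\notin\tX$.
\end{proof}

\section{The minimal models}\label{s:min}

In this section we forget the elliptic fibration.

\begin{lemma}\label{l:curve}
In a unimodular action on $Y$, if an element $g$ of order $n$ preserves a
smooth rational curve $C$, then $n$ divides $K_Y\cdot C$.
\end{lemma}

\begin{proof}
Fixed points are isolated, so $g$ rotates $C$ by a primitive $n$-th root of
unity $\zeta$. Its eigenvalues on the fibers of $K_Y$ at the two poles have
ratio $\zeta^{\pm K_Y\cdot C}$, and both equal $1$.
\end{proof}

In particular $(-1)$-curves have trivial stabilizers. Starting from a
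$\chi$-surface $B$, contract orbits of disjoint $(-1)$-curves until, after $k$
steps, a minimal surface $Y$ is reached. Each step produces a free orbit of
points, so the action stays unimodular. Moreover $-K$ stays nef, and
\[
K_Y^2=k|G|,\qquad r(B)=r(Y)+k.
\]

\begin{proposition}\label{p:min}
The pair $(G,Y)$ appears in table \ref{t:min}. For given $G$ and $Y$, the
homomorphism $G\to\Aut(Y)$ is unique up to conjugation, apart from a sign
$\epsilon=\pm1$ when $G=\IZ_3\times\IZ_3$. Where two surfaces are listed, they
are the fibers of one smooth family of unimodular actions over $\IC$.
\end{proposition}

\begin{table}[htb]
\centering\small
\begin{tabular}{|c|c|l|cc|}
\hline
$G$&$Y$&Generators&$k$&$r(B)$\\
\hline
$\IZ_2$&$\IP^1\times\IP^1$ (or $\IF_2$)&$(-x,-y)$&4&6\\
$\IZ_2\times\IZ_2$&$\IP^1\times\IP^1$ (or $\IF_2$)&$(-x,-y),\ (1/x,1/y)$&2&4\\
$\IZ_4$&$\IP^1\times\IP^1$&$(y,-x)$&2&3\\
$\IZ_4\times\IZ_2$&$\IP^1\times\IP^1$&$(y,-x),\ (1/x,1/y)$&1&2\\
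$\IZ_3$&$\IP^2$&$[x:\omega y:\omega^2z]$&3&4\\
$\IZ_3\times\IZ_3$&$\IP^2$&$[x:\omega y:\omega^2z],\ [y:z:x]^{\epsilon}$&1&2\\
$\IZ_5$&$dP_5$&a $5$-cycle&1&2\\
$\IZ_6$&$dP_6$&a rotation of the hexagon&1&2\\
\hline
\end{tabular}
\medskip
\caption{The minimal models; $\omega=e^{2\pi i/3}$.}\label{t:min}
\end{table}

\begin{proof}
Suppose $Y$ is a conic bundle with a singular fiber. By minimality some $g$
exchanges its two components. At the node, $dg$ exchanges two lines and has
determinant $1$, so $dg^2=-1$. Then $g^2\ne1$ preserves a $(-1)$-curve, which is
impossible. So a minimal conic bundle is a Hirzebruch surface $\IF_n$, with
$n\le2$ since $-K_Y$ is nef. The surface $\IF_1$ and the del Pezzo surface of
degree $7$ have an invariant $(-1)$-curve. Four cases remain.

\emph{Case $\IP^1\times\IP^1$.} An element $g\neq1$ preserving a ruling
preserves one of its fibers, so has order $2$ by lemma \ref{l:curve}. It acts
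non-trivially on the base, since otherwise it would fix a point of every fiber.
So the subgroup preserving the rulings lies in $\IZ_2\times\IZ_2$ and acts
faithfully on each factor. Any ordered basis of it acts there, in a suitable
coordinate, as $-x$ or as $-x,1/x$. This gives the first two rows.

If $g$ exchanges the rulings, identify the factors so that
$g(x,y)=(y,\varphi x)$. Here $\varphi\ne1$, since $g$ fixes no curve, so $g$
has order $4$. Thus $G$ is $\IZ_4$, or has order $8$ and exactly three
involutions and is $\IZ_4\times\IZ_2$. An involution commuting with $g$ has the
form $(\psi x,\psi y)$. Normalizing $\varphi,\psi$ as before gives the next two
rows.

\emph{Case $\IF_2$.} As above, $G$ is $\IZ_2$ or $\IZ_2\times\IZ_2$, and acts
in the standard way on the $(-2)$-section $C$. The sections disjoint from $C$
form an affine space, so one of them is invariant. Its complement is the normal
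bundle of $C$, with a linear action. By unimodularity $K_Y|_C$ is equivariantly
trivial, so this bundle is $\Omega_C$, and $Y=\IP(\Omega_C\oplus\co_C)$ with the
natural action. The equivariant extensions of $\co_C$ by $\Omega_C$ are
parametrized by $H^1(\Omega_C)^G=\IC$. Their projectivizations all have the same
weights at fixed points, and the non-split ones are $\IP^1\times\IP^1$.

\emph{Case $\IP^2$.} Here $|G|$ divides $9$. For an element
$\mathrm{diag}(a,b,c)\ne1$, unimodularity says that $a,b,c$ are distinct and
$a^3=b^3=c^3$. So we may take a first generator $g=\mathrm{diag}(1,\omega,\omega^2)$,
and its powers are the only diagonal elements. A second generator commutes
with $g$ in $PGL_3$, so permutes the coordinate points cyclically in one of the
two directions. Rescaling the coordinates gives the stated form.

\emph{Case of a del Pezzo surface of degree $d\le6$.} Here
$\Pic(Y)^G=\IZ K_Y$. The orbit of a line has degree $|G|$ and its sum is a
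multiple of $K_Y$, so $d$ divides $|G|$. Hence $|G|=d$, and since $e(Y)=12-d$,
formula \eqref{e:lef} becomes
\[
\sum_{g\ne1}|Y^g|=4d-12 .
\]
Each term is positive, and an involution contributes $4$. This excludes
$d\le4$ and $G=S_3$, leaving $\IZ_5$ and $\IZ_6$. All $5$-cycles are conjugate in
$S_5$. A generator of $\IZ_6$ permutes the six lines transitively, so it lifts a
rotation $\theta$ of the hexagon by $\pm60^\circ$. These two rotations are
conjugate. So are all lifts of $\theta$, because $1-\theta$ is surjective on
$(\IC^*)^2$.
\end{proof}

\section{The families}\label{s:fam}

Fix a group $G$ from table \ref{t:min}, a character $\chi$, and a sign
$\epsilon$ if $G=\IZ_3\times\IZ_3$. In the last case, lifts of the two
generators to $GL_3$ have commutator $\omega^{\pm1}$ according to the sign. So an
automorphism of $G$ of determinant $-1$ exchanges the two signs, and it can be
chosen to fix $\chi$.

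\begin{proposition}\label{p:exist}
There is a $\chi$-surface with $D$ smooth.
\end{proposition}

\begin{proof}
By the preceding remark we may ignore the sign. Take a rational elliptic surface
with $G\subset MW$, acting by translations, and a smooth fiber $D$. By lemma
\ref{l:res}, $G$ fixes every anticanonical section. So this is a $1$-surface,
and $-K|_D$ is equivariantly trivial. Since $k\geq1$ in table \ref{t:min}, we
can contract an orbit of sections, say to $Gq\subset D$.

By Hilbert's theorem 90 there is a rational function $\varphi\ne0$ on $D$ with
$g\varphi=\chi(g)\varphi$. Its divisor comes from a divisor of degree $0$ on the
elliptic curve $D/G$. After multiplying by an invariant function, we may
therefore assume that $\mathrm{div}\,\varphi=Gp-Gq$ for some $p\in D$.

Blow up $Gp$, and call the result $B$. The curve $D\subset B$ is still defined by
an invariant anticanonical section $s_0$, and contains no fixed points, so the
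action is unimodular. Now $-K_B|_D=\co_D(Gq-Gp)$ is generated by $\varphi$. As
$H^1(\co_B)=0$, this generator lifts to a $\chi$-eigenvector
$s_1\in H^0(-K_B)$. The pencil spanned by $s_0,s_1$ has no base points, and the
exceptional curves are sections of it.
\end{proof}

\begin{proposition}\label{p:irr}
There is a smooth projective family of $\chi$-surfaces, over an irreducible
variety, which contains every $\chi$-surface (of the given sign).
\end{proposition}

\begin{proof}
By proposition \ref{p:min}, the minimal models form a family over a point or a
line. Given a family of $G$-surfaces over an irreducible base, the points of its
total space with trivial stabilizer form an irreducible variety. Pull the family
back to this variety, and blow up the orbit of the tautological section. After
$k-1$ such steps we have a family, over an irreducible base $U$, which contains
each surface $Z$ obtained from a $\chi$-surface by the first contraction.

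For those surfaces $-K_Z$ is nef and big, so $H^1(-K_Z)=0$. Shrink $U$ to the open
set where this vanishing holds. The eigenspaces of $1$ and $\chi$ in
$H^0(-K_Z)$ then form vector bundles on $U$. In their direct sum, take the open
set of pairs $(s_0,s_1)$ whose curves meet transversally, and only at points
with trivial stabilizer. Since $K_Z^2=|G|$, the intersection is a single orbit,
and blowing it up gives a $\chi$-surface. Every $\chi$-surface arises in this
way, because the curves contracted by $B\to Z$ are sections.
\end{proof}

\section{The list of strata}\label{s:list}

The numbered cases of \cite{BD} describe the $\chi$-surfaces with $D$ smooth,
which are dense in their family by section \ref{s:fam}. We now recover them.

\subsection{The quotient surface}

Let $D$ be smooth, put $t=s_0/s_1$, and choose a zero section $\sigma$ and a
minimal Weierstrass equation. Each $g\in G$ is a translation composed with a map
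$(x,y,t)\mapsto(\lambda^2x,\lambda^3y,ct)$, with $\lambda,c$ constant. Since $g$
fixes the residue of $1/s_0$, we have $\lambda=1$. The equation therefore reads
\begin{equation}\label{e:W}
y^2=x^3+a_4(u)x+a_6(u),\qquad u=t^m,\quad \deg a_i\le i/m .
\end{equation}
Put $\alpha(x,y,t)=(x,y,e^{2\pi i/m}t)$ and $N=1+\alpha+\dots+\alpha^{m-1}$. Then
$G_0$ consists of translations, and $G$ is generated by $G_0$ and a map
$\tau(z)=\alpha(z)+\xi$ with $\xi\in MW(B)$. Its power $\tau^m$ is translation
by $N\xi$.

Over the $u$-line, \eqref{e:W} defines a rational elliptic surface $S$, with
smooth fiber at $0$. Let $T$ be the root lattice of its reducible fibers. By
Tate's algorithm, the degree bounds say precisely that the fiber at $\infty$
has type
\begin{equation}\label{e:inf}
D_n\text{ or }E_n\ \ (m=2),\qquad E_n\ \ (m=3),\qquad
E_7\text{ or }E_8\ \ (m=4),\qquad E_8\ \ (m=5,6).
\end{equation}
Conversely, any such $S$ pulls back to a rational elliptic surface $B$. Torsion
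sections of $B$ are determined by their values on $D$, so they are
$\alpha$-invariant and come from $S$. We must decide which $S$ occur.

\subsection{The sections $\xi$}

The next lemma applies to any pullback \eqref{e:W} with $D$ smooth. Its proof
uses the gluing function of Kodaira's logarithmic transformation \cite{Ko}.

\begin{lemma}\label{l:xi}
For each $P\in D$ with $mP=0$, there is $\xi\in MW(B)$ with $\xi(0)=P$ and
$N\xi=0$.
\end{lemma}

\begin{proof}
Over a small disc $\Delta$ about $t=0$, write the fibers as $\IC/\Lambda(u)$.
Choose a holomorphic period $\gamma(u)\in\Lambda(u)$ with $\gamma(0)/m=P$. Then
$\phi=\gamma(t^m)\log t/2\pi i$ is a holomorphic section over
$\Delta\setminus0$, and $(1-\alpha)\phi=\gamma/m$.

The exponential sequence gives $H^2(B,\co^*)=0$. By Mayer--Vietoris,
$\co(\phi-\sigma)$ is therefore a product of holomorphic line bundles defined on
$\beta^{-1}(\Delta)$ and on $B\setminus D$. Each of these determines a section:
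twist by $\sigma$ to fiber degree $1$, and take the horizontal part of the
divisor of a local generator of the direct image. So $\phi=\phi_0+\phi_1$, with
$\phi_0$ holomorphic over $\Delta$ and $\phi_1$ over $\IP^1\setminus0$. Now
\[
\xi=(1-\alpha)\phi_1=\gamma/m-(1-\alpha)\phi_0
\]
is a global section. The first expression gives $N\xi=0$. The second gives
$\xi(0)=P$, since $\alpha$ fixes $D$ pointwise.
\end{proof}

For the groups of table \ref{t:min}, the surjection $G\to G/G_0$ splits except
when $(G,G_0)$ is $(\IZ_4,\IZ_2)$ or $(\IZ_4\times\IZ_2,\IZ_2\times\IZ_2)$.

\begin{proposition}\label{p:strata}
Let $S$ have a smooth fiber at $0$ and satisfy \eqref{e:inf}. It arises from a
$\chi$-surface if and only if $G_0$ embeds in $MW(S)$ and, in the two non-split
cases, $T$ is one of
\begin{equation}\label{e:four}
D_5+2A_1,\qquad D_5+A_3,\qquad D_6+2A_1,\qquad E_7+A_1 .
\end{equation}
\end{proposition}

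\begin{proof}
We have seen that $G_0\subset MW(S)$ is necessary, so assume it. It is enough to
find $\xi$ such that $G_0$ and $\tau$ generate a copy of $G$ acting freely on $D$,
since lemma \ref{l:res} then gives unimodularity. In the split case
$G=G_0\times\IZ_m$ has at most two generators, so some $P\in D$ of order $m$ has
$\langle P\rangle\cap G_0=0$. Lemma \ref{l:xi} supplies $\xi$.

In the non-split cases $m=2$, and the condition on $\xi$ is that
$\eta=\xi+\alpha\xi$ be an element of order $2$ of $G_0$. Freeness on $D$ is then
automatic, as every element outside $G_0$ has square $\eta$. Given such an
element $\eta$, write $S$ as
\[
y^2=x(x^2+px+q),\qquad \eta=(0,0),\qquad \deg p\le1,\quad\deg q\le2,
\]
and put $\delta=p^2-4q$. We claim that $\xi$ exists if and only if
$\deg\delta\le1$.

Indeed, $\xi+\alpha\xi=\eta$ means that $\xi,\alpha\xi$ are the remaining points
of the cubic on a line $y=\ell x$, with $\ell\in\IC(u)$. Their $x$-coordinates
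solve $x^2+(p-\ell^2)x+q=0$, so the condition is
\[
(p-\ell^2)^2-4q=uw^2\qquad\text{for some }\ell,w\in\IC(u).
\]
The right side is zero or has odd degree. This forces $\deg\ell\le0$, and then
$\deg\delta\le1$. Conversely, if $\deg\delta\le1$, choose a constant $\ell$ for
which the left side vanishes at $u=0$. This proves the claim.

The discriminant of $S$ is $16q^2\delta$. Let $\deg\delta\le1$. If $p$ is
constant, Tate's algorithm gives $T=E_7+A_1$. Otherwise it gives $D_6+2A_1$ when
$\delta$ is constant. When $\deg\delta=1$ it gives $D_5+2A_1$ or $D_5+A_3$,
according as the roots of $q$ are distinct or equal. Conversely, a fiber of type
$D_5$ or $E_7$ at $\infty$ makes the degree of the discriminant odd, so
$\deg\delta=1$. For $D_6+2A_1$ all $2$-torsion is rational (table \ref{t:lat}),
and two of the three roots of the cubic differ by a constant. Taking the third
root for $\eta$ makes $\delta$ constant.
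\end{proof}

\subsection{The list}

Oguiso and Shioda \cite{OS} list the root lattices and Mordell--Weil groups of
all rational elliptic surfaces. Table \ref{t:lat} reproduces the entries with a
summand $D_n$ or $E_n$. A case of \cite{BD} with $m>1$ amounts to a pair $(m,T)$,
and the brackets give its number there for $m=2$. For larger $m$ the numbers are
\begin{align*}
m=3:&\quad E_6\,[30],\ E_6+A_1\,[31],\ E_7\,[32],\ E_6+A_2\,[9],\
E_7+A_1\,[14],\ E_8\,[33];\\
m=4:&\quad E_7\,[17],\ E_7+A_1\,[10],\ E_8\,[18];\qquad
m=5:\ E_8\,[16];\qquad m=6:\ E_8\,[13].
\end{align*}

\begin{table}[htb]
\centering\small
\begin{tabular}{|c|l|}
\hline
Torsion of $MW(S)$&$T$\\
\hline
$0$&$D_4\,[34]$, $D_4+A_1\,[35]$, $D_5\,[36]$, $D_4+A_2\,[37]$,
$D_5+A_1\,[38]$, $D_6\,[39]$,\\
&$E_6\,[40]$, $D_5+A_2\,[41]$, $D_7\,[42]$, $E_6+A_1\,[43]$, $E_7\,[44]$,
$E_8\,[45]$\\
$\IZ_2$&$D_4+2A_1\,[21]$, $D_4+A_3\,[23]$, $D_5+2A_1\,[19,24]$,\\
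&$D_6+A_1\,[25]$, $D_8\,[27]$, $E_7+A_1\,[20,28]$\\
$\IZ_2\times\IZ_2$&$D_4+3A_1\,[22]$, $D_6+2A_1\,[12,26]$, $2D_4\,[29]$\\
$\IZ_3$&$E_6+A_2\,[15]$\\
$\IZ_4$&$D_5+A_3\,[11]$\\
\hline
\end{tabular}
\medskip
\caption{Root lattices with a summand $D_n$ or $E_n$.}\label{t:lat}
\end{table}

The pairs $(S,D)$ with lattice $T$ have $9-\rk T$ moduli. Indeed, $S$ is the
blow-up of nine points on a plane cubic $D$. The pair is determined by $D$ and the
restriction map $f^\perp/\IZ f\cong E_8\to\Pic^0D$, which is arbitrary, and $T$ is
spanned by the roots in its kernel.

For $m=1$ we have $S=B$, and the generic lattice is the one of least rank in
\cite{OS} whose torsion group contains $G$. With the groups ordered as in table
\ref{t:main}, these are $4A_2$, $2A_3+2A_1$, $A_5+A_2+A_1$, $2A_4$, $2A_3+A_1$,
$6A_1$, $3A_2$, $4A_1$. They are cases 1--8 of \cite{BD}.

\section{Non-simply connected Calabi--Yau threefolds}\label{s:main}

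\subsection{The main theorem}

\begin{theorem}\label{t:main}
The moduli space of quotients $X=\tX/G$ of smooth Schoen threefolds by free,
fiber-preserving actions of non-trivial finite groups has $23$ connected
components, all irreducible. They are listed in table \ref{t:main}, where $G_0$
is the kernel of the action on $\IP^1$, $m=|G/G_0|$, and
$h=h^{1,1}(X)=h^{2,1}(X)$.

For $m>1$, the last column lists all cases for $B$ and $B'$ in the dense locus
where $D$ and $D'$ are smooth. They occur in every combination, and the
dimension drops by one at each semicolon. For $m=1$ it gives the generic case.
\end{theorem}

\begin{table}[htb]
\centering\small
\begin{tabular}{|c|cccc|l|}
\hline
$G$&$m$&$G_0$&$h$&Components&Cases\\
\hline\hline
$\IZ_3\times\IZ_3$&3&$\IZ_3$&3&2&9\\
&1&$G$&3&2&1\\
\hline
$\IZ_4\times\IZ_2$&4&$\IZ_2$&3&1&10\\
&2&$\IZ_4$&3&1&11\\
&2&$\IZ_2\times\IZ_2$&3&1&12\\
&1&$G$&3&1&2\\
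\hline
$\IZ_6$&6&$0$&3&1&13\\
&3&$\IZ_2$&3&1&14\\
&2&$\IZ_3$&3&1&15\\
&1&$G$&3&1&3\\
\hline
$\IZ_5$&5&$0$&3&1&16\\
&1&$G$&3&1&4\\
\hline
$\IZ_4$&4&$0$&5&1&17; 10, 18\\
&2&$\IZ_2$&5&1&19; 11, 12, 20\\
&1&$G$&5&1&5\\
\hline
$\IZ_2\times\IZ_2$&2&$\IZ_2$&7&1&21; 22--25; 11, 26--29\\
&1&$G$&7&1&6\\
\hline
$\IZ_3$&3&$0$&7&1&30; 31, 32; 9, 14, 33\\
&1&$G$&7&1&7\\
\hline
$\IZ_2$&2&$0$&11&1&34; 35, 36; 21, 37--40;\\
&&&&&22--25, 41--44; 11, 15, 26--29, 45\\
&1&$G$&11&1&8\\
\hline
\end{tabular}
\medskip
\caption{The components of the moduli space.}\label{t:main}
\end{table}

\begin{proof}
\emph{The families.} By propositions \ref{p:red} and \ref{p:min}, $\tX$ has the
form \eqref{e:X} with $G$ in table \ref{t:min}. Fix $G$, $\chi$, and the signs
$\epsilon,\epsilon'$ if $G=\IZ_3\times\IZ_3$. The smooth threefolds \eqref{e:X}
are parametrized by an open subset of the product of two irreducible varieties
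from proposition \ref{p:irr}. It is non-empty. Indeed, take any $B,B'$ with $D,D'$
smooth (proposition \ref{p:exist}). These fibers lie over $t=0$ and $t=\infty$
respectively, so a general rescaling of $s_1$ separates the singular fibers of
$B$ from those of $B'$.

Up to $\Aut(G)$, the pairs $(G,\chi)$ are the $21$ rows of table \ref{t:main}.
For $\IZ_3\times\IZ_3$ an automorphism fixing $\chi$ reverses both signs, so only
$\epsilon\epsilon'$ matters. We obtain $23$ irreducible families, which contain
every $X$. The last column is read off from \eqref{e:inf}, proposition
\ref{p:strata} and table \ref{t:lat}.

\emph{The Hodge numbers.} The equation \eqref{e:X} is an invariant anticanonical
section, so the residue $3$-form descends and $X$ is Calabi--Yau. By
\eqref{e:pic}, $h^{1,1}(X)=r(B)+r(B')-1$, and table \ref{t:min} gives its value.
Since $e(X)=0$, we have $h^{2,1}=h^{1,1}$.

\emph{The rows are distinct.} It remains to separate the families by locally
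constant invariants. The first is $G=\pi_1(X)$. Next let
$v=a+a'\in H^2(\tX,\IR)$ satisfy $v^2=0$, where $a,a'$ come from $B,B'$. Then
$0=v^2F=2(a\cdot f)(a'\cdot f')$; say $a'\cdot f'=0$. Multiplying $v^2$ by the
class of a section of $B$ gives $a'^2=0$, so $a'\in\IR f'$ by the Hodge index
theorem. Thus $\{v^2=0\}$ is the union of the isotropic cones of $H^2(B,\IR)$ and
$H^2(B',\IR)$, which meet in $\IR F$.

The primitive effective class $F$ is therefore locally constant in any family
of our threefolds. Since $H^1(\co_{\tX})=H^2(\co_{\tX})=0$ and $h^0(F)=2$, the
pencils $|F|$ form locally a $\IP^1$-bundle with an action of the finite group
$G$. The kernel $G_0$ of this action is locally constant.

\emph{The signs are distinct.} Let $G=\IZ_3\times\IZ_3$, and let $H,H'$ be the
pullbacks of the classes of lines on the two minimal models. The nine exceptional
curves of $B$ form one orbit, with sum $3H-f$. By \eqref{e:pic} and
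$H^1(G,\IZ)=0$, the invariant line bundles on $\tX$ are the $L=aH+a'H'+bF$ with
$a,a',b\in\IZ$.

Such a bundle descends to $X$ exactly when lifts of the two generators to it
commute. The commutator is $1$ for $F$ and, with a suitable order of the
generators, $\omega^\epsilon$ for $H$ and $\omega^{\epsilon'}$ for $H'$. So the
condition is $\epsilon a+\epsilon'a'\equiv0\pmod 3$. From $H^2H'=HH'^2=3$ and
$HH'F=9$, the descended class has cube
\[
L^3/9=aa'(a+a'+6b).
\]
If $\epsilon=\epsilon'$, all cubes in $H^2(X,\IZ)=\Pic X$ are divisible by $3$. If
$\epsilon=-\epsilon'$, then $H+H'$ descends to a class of cube $2$. The two
quotients are not homeomorphic.
\end{proof}

\begin{remark}\label{r:corr}
Table \ref{t:main} differs from \cite[table 11]{BD} in three respects.
\begin{enumerate}
\item The row $11\times12$ of \cite{BD} is empty. The kernel $G_0$ is the same
for $B$ and $B'$, but it would be $\IZ_4$ for one and $\IZ_2\times\IZ_2$ for the
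other.
\item Each $\IZ_3\times\IZ_3$ row consists of two components.
\item Case 15 has no $2$-torsion section, so it does not belong to the
$\IZ_2\times\IZ_2$ row. Case 29 has one modulus, the $j$-invariant, rather than
none.
\end{enumerate}
\end{remark}

\begin{remark}
These components are also open in the moduli space of all Calabi--Yau
threefolds. Put $M=B\times B'$. By \cite[section 8]{Ho}, if
$H^2(T_M(-\tX))=0$ then every small deformation of $\tX$ embeds in a deformation
of $M$. Here this group is $H^2(\Omega_M^3)=0$. So a small deformation of $\tX$ is
an irreducible anticanonical divisor in a product of deformations of $B$ and $B'$.
By irreducibility and semicontinuity, both anticanonical systems remain pencils
without base points, and the divisor is their fiber product. A deformed action
of $G$ still preserves both summands in \eqref{e:pic}, hence both projections.
\end{remark}

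\subsection{Example}

Let $B=B'$ be the surface of the Hesse pencil, spanned by $x^3+y^3+z^3$ and $xyz$,
and identify the two bases generically. Let the first generator of
$\IZ_3\times\IZ_3$ act on both planes by $[x:\omega y:\omega^2z]$. Let the second
act on one plane by $[y:z:x]$, and on the other by either $[y:z:x]$ or $[z:x:y]$.
Both actions on $\tX$ are free and have $m=1$. They represent the two components
in the second row of table \ref{t:main}.

\section{Outlook}

Two problems lie outside theorem \ref{t:main}: actions which exchange $B$ and $B'$,
and actions on small resolutions of singular fiber products. In the first, the
theorem applies to a subgroup of index two. It would be interesting to know
whether table \ref{t:min} leads to an equally short classification there.

\end{document}
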